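\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}


\begin{document}

\title[An optimization problem for the $\infty$-Laplacian]{A direct approach to an optimization problem\\ for the $\infty$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Teymurazyan and Urbano on existence, linear growth and non-degeneracy for an insulation problem governed by the infinity-Laplacian. It uses no penalization and no regularity theory. We also prove that the exterior free boundaries of the approximating problems converge, and show by an example that the interior ones need not.

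\bigskip

\noindent \textbf{AMS Subject Classifications MSC 2020:} 35R35, 35J92, 35J94, 49Q10.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give an elementary proof of the main theorem of Teymurazyan and Urbano \cite{TU17}, which concerns an optimal design problem in heat conduction. A room is heated from within and surrounded by a limited amount of insulating material. The temperature has to stay above a prescribed profile, and its steepest slope is to be made as small as possible. The operator associated with this cost is the infinity-Laplacian $\Delta_\infty u:=D^2u\,\nabla u\cdot\nabla u$.

To be precise, fix a smooth, bounded, connected open set $\Omega\subset\R^n$, a number $\gamma>0$, and a smooth function $\varphi\geq0$ with compact support in $\Omega$. We assume $\varphi\not\equiv0$, since otherwise all the minimizers below vanish. For $n<p\leq\infty$, put
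$$
\K_p:=\left\{u\in W^{1,p}(\R^n)\ :\ u\geq\varphi,\ |\{u>0\}\setminus\Omega|\leq\gamma\right\},
$$
where $|\cdot|$ is Lebesgue measure and functions are identified with their continuous representatives. Writing $\Lip(u)$ for the Lipschitz constant of $u$ in $\R^n$, the problem is to find $u$ such that
\begin{equation}\label{Pinf}\tag{$P_\infty$}
\left\{
\begin{array}{l}
u\ \text{minimizes}\ \Lip\ \text{in}\ \K_\infty,\\[3pt]
\Delta_\infty u=0\ \text{in}\ \{u>0\}\setminus\Omega,\qquad \Delta_\infty u\leq0\ \text{in}\ \Omega.
\end{array}
\right.
\end{equation}
The last two conditions have the usual viscosity meaning.

\begin{definition}
For a continuous function $u$, we write $\Delta_\infty u\leq0$ in a set $E$ if $\Delta_\infty\phi(x_0)\leq0$ whenever $x_0\in E$, $\phi$ is $C^2$ near $x_0$, and $u-\phi$ has a local minimum at $x_0$. We write $\Delta_\infty u=0$ in $E$ if this holds for both $u$ and $-u$.
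\end{definition}

The problem is approximated by its counterpart for the $p$-Laplacian,
\begin{equation}\label{Pp}\tag{$P_p$}
\left\{
\begin{array}{l}
u\ \text{minimizes}\ \int|\nabla u|^p\ \text{in}\ \K_p,\\[3pt]
\Delta_p u=0\ \text{in}\ \{u>0\}\setminus\Omega,\qquad \Delta_p u\leq0\ \text{in}\ \Omega,
\end{array}
\right.
\end{equation}
with the equations taken in the weak sense. The main result of \cite{TU17}, Theorem 6.2 there, says that solutions of \eqref{Pp} converge uniformly, along a subsequence, to a solution of \eqref{Pinf} that grows linearly away from its free boundary and is strongly non-degenerate.

Volume constrained problems of this kind go back to \cite{AAC86}, which builds on \cite{AC81}. They were extended to the $p$-Laplacian in \cite{BMW06,OT06}, and the model with an obstacle is due to Yu \cite{Y16} for $p=2$. The limit $p\to\infty$ with Dirichlet data was studied by Rossi and Teixeira \cite{RT12}, and with Neumann data in \cite{SPR}. In both \cite{RT12} and \cite{TU17}, the growth of the limit is inherited from estimates for penalized problems that are uniform in $p$. In \cite{TU17} this takes a penalization with three parameters, $C^{1,\alpha}$ and Lipschitz bounds, the recovery of the volume constraint, and a non-degeneracy estimate. A separate bound confines the supports.

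We obtain the growth from the limiting problem itself. The positivity set of any solution of \eqref{Pinf} coincides, up to boundary points, with an explicit set $D$. The idea of identifying it as a union of balls comes from \cite[Theorem 2]{RT12}, where the Dirichlet problem is solved in this way under a compatibility condition; see also \cite{CF}. No such condition is needed for an obstacle. Our observation is that this description replaces all the estimates listed above. First, $D$ is a union of balls of one fixed radius, so comparison with cones gives linear growth and non-degeneracy. Second, $D$ uses up all the available volume, so the solutions of \eqref{Pp} have no room to remain large far away, and the convergence is uniform in $\R^n$. Beyond basic Sobolev space theory, we use only the weak comparison principle and the Lebesgue density theorem. The regularity results of \cite{TU17} for fixed $p$ are neither used nor reproved.

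Section \ref{S2} collects some standard facts, including the solvability of \eqref{Pp} (Proposition \ref{p:Pp}). In Section \ref{S3} we find $D$ (Lemma \ref{l:volume}) and prove the growth estimates for every solution of \eqref{Pinf} (Theorem \ref{t:growth}). The main theorem follows in Section \ref{S4} (Theorem \ref{t:main}). Section \ref{S5}, on which the main theorem does not depend, treats the companion statement \cite[Theorem 6.3]{TU17} about Hausdorff convergence of the free boundaries. We prove it for the exterior free boundaries (Theorem \ref{t:hausdorff}) and show that it fails in general for the interior ones (Proposition \ref{p:example}).

\section{Preliminaries}\label{S2}

Throughout the paper, $M:=\max\varphi=\varphi(a)$ for a fixed point $a\in\Omega$, $V:=|\Omega|+\gamma$, and $R_0$ is the radius of a ball of volume $V$. A function $v\in\K_p$ is non-negative and satisfies $|\{v>0\}|\leq V$. It therefore has a zero in every closed ball of radius $R_0$. In particular,
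$$
L:=\inf_{v\in\K_\infty}\Lip(v)
$$
satisfies $0<M/R_0\leq L\leq\Lip(\varphi)$. We recall Morrey's inequality: for $n<q<\infty$ and $v\in W^{1,q}(\R^n)$,
\begin{equation}\label{morrey}
|v(x)-v(y)|\leq C(n,q)\,\|\nabla v\|_{L^q}\,|x-y|^{1-n/q}.
\end{equation}

\begin{lemma}\label{l:compact}
Let $n<q<\infty$, and let $v_k\in\K_q$ have gradients bounded in $L^q$. Then $(v_k)$ is bounded in $L^\infty$, and a subsequence converges, locally uniformly and weakly in $W^{1,q}(\R^n)$, to an element of $\K_q$.
\end{lemma}

\begin{proof}
By \eqref{morrey} the sequence is equicontinuous. It is also uniformly bounded, because every point is within distance $R_0$ of a zero of $v_k$. As $|\{v_k>0\}|\leq V$, it is bounded in $W^{1,q}(\R^n)$. Hence a subsequence converges in both senses to some $v\geq\varphi$, and Fatou's lemma gives $|\{v>0\}\setminus\Omega|\leq\gamma$.
\end{proof}

\begin{proposition}\label{p:Pp}
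For $n<p<\infty$, the integral $\int|\nabla u|^p$ attains its minimum in $\K_p$. Every minimizer $u_p$ satisfies
$$
\Delta_pu_p\leq0\ \text{ in }\ \Omega\cup\{u_p>0\},\qquad \Delta_pu_p=0\ \text{ in }\ \{u_p>\varphi\},
$$
and so solves \eqref{Pp}.
\end{proposition}

\begin{proof}
Existence follows from Lemma \ref{l:compact} and weak lower semicontinuity. If $0\leq\zeta\in C_c^\infty(\Omega\cup\{u_p>0\})$, then $u_p+t\zeta\in\K_p$ for $t>0$. If $\zeta$ is supported in $\{u_p>\varphi\}$, small negative $t$ are allowed too. Differentiating at $t=0$ gives both relations. Finally, $\{u_p>0\}\setminus\Omega\subset\{u_p>\varphi\}$.
\end{proof}

We use the weak comparison principle (see \cite[Chapter 3]{HKM}) in the following form. If $B$ is a ball, $v\in W^{1,p}(B)\cap C(\overline B)$, $\phi\in C^2(\overline B)$, and $\Delta_pv\leq0\leq\Delta_p\phi$ in $B$, then
\begin{equation}\label{comparison}
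v-\phi\geq\min_{\partial B}\,(v-\phi)\quad\text{in }B.
\end{equation}
Recall also that, where $\nabla\phi\neq0$,
\begin{equation}\label{expand}
\Delta_p\phi=|\nabla\phi|^{p-4}\left(|\nabla\phi|^2\Delta\phi+(p-2)\Delta_\infty\phi\right).
\end{equation}
The next two lemmas are well known, from \cite{BDM89} and \cite{CEG01} respectively. We include their short proofs.

\begin{lemma}\label{l:stability}
Let $v_p\in W^{1,p}(U)$ satisfy $\Delta_pv_p\leq0$ in an open set $U$, and let $v_p\to v$ locally uniformly along a sequence $p\to\infty$. Then $\Delta_\infty v\leq0$ in $U$.
\end{lemma}

\begin{proof}
Suppose that $v-\phi$ has a local minimum at $x_0\in U$ and $\Delta_\infty\phi(x_0)>0$. Subtracting $|x-x_0|^4$ from $\phi$, we make the minimum strict. Take a small ball $B$ centered at $x_0$ such that $\Delta_\infty\phi>0$ on $\overline B$ and $(v-\phi)(x_0)<\min_{\partial B}(v-\phi)$. By \eqref{expand}, $\Delta_p\phi>0$ in $B$ for large $p$. Then \eqref{comparison} holds for $v_p$, and in the limit for $v$, which is a contradiction.
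\end{proof}

\begin{lemma}\label{l:cone}
If $u\geq0$ is continuous in $\R^n$ and $\Delta_\infty u\leq0$ in $B_r(y)$, then
$$
u(x)\geq u(y)\left(1-\frac{|x-y|}{r}\right)\quad\text{for }|x-y|\leq r.
$$
\end{lemma}

\begin{proof}
We may assume $u(y)>0$. For $0<\beta<1$, the function $\phi(x)=u(y)\big(1-(|x-y|/r)^\beta\big)$ satisfies $\Delta_\infty\phi>0$ for $x\neq y$. So the minimum of $u-\phi$ over $\overline{B_r(y)}$ is attained at $y$ or on $\partial B_r(y)$, where $u-\phi\geq0$. Now let $\beta\to1$.
\end{proof}

\section{Geometry of the limiting problem}\label{S3}

In this section we locate the positivity set of the solutions of \eqref{Pinf} and deduce how they grow. For $\ell>0$, the smallest $\ell$-Lipschitz function above $\varphi$ is McShane's envelope \cite{M34},
$$
\varphi_\ell(x):=\max_{y\in\R^n}\big(\varphi(y)-\ell|x-y|\big).
$$
It is non-negative and has compact support. Define the bounded open sets
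$$
D_\ell:=\Omega\cup\{\varphi_\ell>0\}=\Omega\cup\bigcup_{\varphi(y)>0}B_{\varphi(y)/\ell}(y),\qquad D:=D_L.
$$
Note that $D$ depends only on $\Omega$, $\varphi$ and $\gamma$.

\begin{lemma}\label{l:volume}
We have $|D\setminus\Omega|=\gamma$.
\end{lemma}

\begin{proof}
If $\ell>L$, some $v\in\K_\infty$ is $\ell$-Lipschitz. Then $v\geq\varphi_\ell$, so $|D_\ell\setminus\Omega|\leq\gamma$. If $\ell<L$, then $\varphi_\ell\notin\K_\infty$, so $|D_\ell\setminus\Omega|>\gamma$. Now $D_\ell\setminus\Omega=\{\Phi>\ell\}$, where
$$
\Phi(x):=\max_{y\in\supp\varphi}\frac{\varphi(y)}{|x-y|},\qquad x\in\R^n\setminus\Omega.
$$
Letting $\ell\to L$ from each side, we get $|\{\Phi>L\}|\leq\gamma\leq|\{\Phi\geq L\}|$. Every point of $\{\Phi=L\}$ lies on the boundary of a ball $B_{\varphi(y)/L}(y)$, and this ball does not meet $\{\Phi=L\}$. Thus $\{\Phi=L\}$ has no point of density one, and is a null set.
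\end{proof}

\begin{theorem}\label{t:growth}
Let $R:=\diam D$. There is a constant $\theta>0$, depending only on $\Omega$, $\varphi$ and $\gamma$, such that every solution $u$ of \eqref{Pinf} satisfies
\begin{gather}
D\subset\{u>0\}\subset\overline D,\label{support}\\
\sup_{B_r(x)}u\geq\theta r\quad\text{for }x\in\overline D,\ 0<r\leq R,\label{nondeg}\\
u(x)\geq\theta\dist(x,\partial\{u>0\})\quad\text{for }x\in\{u>0\}.\label{linear}
\end{gather}
\end{theorem}

\begin{proof}
\textsc{Step 1.} Since $\Lip(u)=L$, we have $u\geq\varphi_L$, so $u>0$ in $D\setminus\Omega$. By Lemma \ref{l:volume}, this exhausts the volume allowed outside $\Omega$. The open set $\{u>0\}\setminus\overline D$ is therefore null, hence empty. Moreover, $\Delta_\infty u\leq0$ in $\Omega\cup\{u>0\}$, a set which contains $D$.

\medskip

\textsc{Step 2.} By the interior ball condition, $\Omega$ is a union of open balls of some radius $\rho\leq\dist(\supp\varphi,\partial\Omega)$. Each ball $B_{\varphi(y)/L}(y)$ either lies in $\Omega$ or has radius larger than $\rho$. So $D$ is also a union of open balls of radius $\rho$. Let
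$$
Y:=\{y\ :\ B_\rho(y)\subset D\}.
$$
This is a compact subset of $D$, and every point of $\overline D$ is within distance $\rho$ of it.

By Lemma \ref{l:cone}, $u(x)\geq u(y)/2$ whenever $y\in D$ and $|x-y|\leq\frac12\dist(y,\partial D)$. The set $D$ is connected, as the balls defining it are centered in $\Omega$. Hence there is an integer $N$, independent of $u$, such that every point of $Y$ is reached from $a$ in at most $N$ steps of this kind (a Harnack chain). Thus $u\geq c:=2^{-N}M$ on $Y$, and Lemma \ref{l:cone} gives
\begin{equation}\label{bump}
u(z)\geq c\left(1-\frac{|z-y|}{\rho}\right)\quad\text{for }y\in Y,\ |z-y|\leq\rho.
\end{equation}
In particular $u>0$ in $D$, which completes the proof of \eqref{support}.

\medskip

\textsc{Step 3.} Given $x\in\overline D$ and $0<r\leq R$, take $y\in Y$ with $|x-y|\leq\rho$, and put $z:=x+\frac rR(y-x)$. Then $|z-y|\leq(1-r/R)\rho$. By \eqref{bump} and $\rho<R$,
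\begin{equation}\label{point}
|z-x|<r\qquad\text{and}\qquad u(z)\geq cr/R.
\end{equation}
Now suppose $u(x)>0$, and let $d:=\dist(x,\partial\{u>0\})\leq R$. Take $z$ as in \eqref{point}, with $r=d/3$. Then $B_{2d/3}(z)\subset B_d(x)\subset\{u>0\}$, so Lemma \ref{l:cone} yields
$$
u(x)\geq\frac{u(z)}{2}\geq\frac{c\,d}{6R}.
$$
Both \eqref{nondeg} and \eqref{linear} follow, with $\theta=c/(6R)$.
\end{proof}

An upper bound on $r$ in \eqref{nondeg}, left implicit in \cite{TU17}, is unavoidable because $u$ is bounded. For $r>R$, the ball $B_r(x)$ contains the whole support of $u$.

\section{Passing to the limit as $p\to\infty$}\label{S4}

We can now prove the main theorem.

\begin{theorem}\label{t:main}
Let $u_p$ be solutions of \eqref{Pp}. Every sequence $p\to\infty$ has a subsequence along which $u_p\to u_\infty$ uniformly in $\R^n$ and weakly in $W^{1,q}_0(\R^n)=W^{1,q}(\R^n)$ for all $q\in(1,\infty)$, where $u_\infty$ solves \eqref{Pinf}. Moreover, with $\theta=\theta(\Omega,\varphi,\gamma)>0$,
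$$
u_\infty(x)\geq\theta\dist(x,\partial\{u_\infty>0\})\quad\text{for }x\in\{u_\infty>0\},
$$
and
$$
\sup_{B_r(x_0)}u_\infty\geq\theta r\quad\text{for }x_0\in\partial\{u_\infty>0\},\ 0<r\leq\diam\{u_\infty>0\}.
$$
\end{theorem}

\begin{proof}
\textsc{Step 1.} Let $v\in\K_\infty\subset\K_p$ and $1<q\leq p$. The gradients of $u_p$ and $v$ each vanish a.e. outside a set of measure at most $V$. By H\"older's inequality and minimality,
$$
\|\nabla u_p\|_{L^q}\leq V^{\frac1q-\frac1p}\|\nabla u_p\|_{L^p}\leq V^{\frac1q-\frac1p}\|\nabla v\|_{L^p}\leq V^{\frac1q}\Lip(v).
$$
Hence $\|\nabla u_p\|_{L^q}\leq LV^{1/q}$. Taking $q=2n$ in \eqref{morrey}, we find $H>0$ such that
\begin{equation}\label{holder}
|u_p(x)-u_p(y)|\leq H|x-y|^{1/2}\quad\text{for all }p\geq2n.
\end{equation}
By Lemma \ref{l:compact}, the $u_p$ are uniformly bounded, and a subsequence converges locally uniformly to some $u_\infty\in\K_{2n}$. For each $q$, this subsequence is eventually bounded in $W^{1,q}(\R^n)$, so it converges weakly there and $\|\nabla u_\infty\|_{L^q}\leq LV^{1/q}$. Letting $q\to\infty$ gives $\Lip(u_\infty)\leq L$. Thus $u_\infty$ minimizes $\Lip$ in $\K_\infty$.

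\medskip

\textsc{Step 2.} A closed ball in $\Omega$ is a region where $\Delta_pu_p\leq0$. A closed ball in $\{u_\infty>\varphi\}$ lies in $\{u_p>\varphi\}$ for large $p$, and there $\Delta_pu_p=0$ by Proposition \ref{p:Pp}. Lemma \ref{l:stability}, applied to $u_p$ in the first case and to $\pm u_p$ in the second, shows that $\Delta_\infty u_\infty\leq0$ in $\Omega$ and $\Delta_\infty u_\infty=0$ in $\{u_\infty>\varphi\}\supset\{u_\infty>0\}\setminus\Omega$. So $u_\infty$ solves \eqref{Pinf}, and Theorem \ref{t:growth} gives the two growth estimates.

\medskip

\textsc{Step 3.} It remains to prove that the convergence is uniform in $\R^n$. We have $u_p\to u_\infty>0$ pointwise in $D$, and $|D\setminus\Omega|=\gamma$. Therefore
\begin{equation}\label{leftover}
\mu_p:=|\{u_p>0\}\setminus D|\leq\gamma-|\{u_p>0\}\cap(D\setminus\Omega)|\longrightarrow0.
\end{equation}
Given $0<\delta<1$, let $p$ be so large that $\mu_p<|B_\delta|$. If $\dist(x,D)\geq1$, then $B_\delta(x)$ contains a zero of $u_p$. So $u_p(x)\leq H\sqrt\delta$ by \eqref{holder}, while $u_\infty(x)=0$ by \eqref{support}. On the bounded set $\{\dist(\cdot,D)\leq1\}$ the convergence is already uniform.
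\end{proof}

\section{Convergence of the free boundaries}\label{S5}

In this section $p\geq2n$ runs along the subsequence of Theorem \ref{t:main}, except in the final example. To compare the exterior free boundaries, we have to rule out long thin parts of $\{u_p>0\}$ outside $D$. We first show that unused volume can always be converted into a saving of energy, at a controlled rate. This is the principle behind the penalization of \cite{AAC86}; here it follows from one explicit competitor.

\begin{lemma}\label{l:price}
Let $\lambda:=M/(2R_0)$. For every $v\in\K_p$,
$$
\int|\nabla v|^p\geq\int|\nabla u_p|^p+\lambda^p\big(\gamma-|\{v>0\}\setminus\Omega|\big).
$$
\end{lemma}

\begin{proof}
We may assume that $\mu:=\gamma-|\{v>0\}\setminus\Omega|>0$. Since $|B_{R_0}(a)\setminus\Omega|\geq\gamma$, by continuity there is $s\in(0,R_0]$ with $|(B_s(a)\cup\{v>0\})\setminus\Omega|=\gamma$. Then $|B_s(a)\cap\{v=0\}|\geq\mu$. Put
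$$
\psi(x):=M\big(1-(|x-a|/s)^\alpha\big)_+,\qquad\alpha:=\frac{p-n}{p-1}\in\left[\tfrac12,1\right].
$$
As $p>n$, we have $\psi\in W^{1,p}(\R^n)$, and $w:=\max\{v,\psi\}$ belongs to $\K_p$. In $U:=B_s(a)\setminus\{a\}$, the function $\psi$ is $p$-harmonic and $|\nabla\psi|\geq\alpha M/s\geq\lambda$.

Because $v(a)\geq M$, the continuous function $(\psi-v)_+$ vanishes outside $U$, so it belongs to $W^{1,p}_0(U)$. Using it as a test function for $\psi$, we see that the last term in the following integral contributes nothing:
$$
\int|\nabla v|^p-\int|\nabla w|^p=\int_{\{\psi>v\}}\Big(|\nabla v|^p-|\nabla\psi|^p-p|\nabla\psi|^{p-2}\nabla\psi\cdot\nabla(v-\psi)\Big).
$$
The integrand is non-negative by convexity. Almost everywhere on $B_s(a)\cap\{v=0\}\subset\{\psi>v\}$, it equals $(p-1)|\nabla\psi|^p\geq\lambda^p$. The integral is thus at least $\lambda^p\mu$, and $\int|\nabla w|^p\geq\int|\nabla u_p|^p$.
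\end{proof}

The next proof combines a truncation in the spirit of \cite{AC81} with an iteration of De Giorgi type.

\begin{lemma}\label{l:tentacles}
As $p\to\infty$, $\sup\{\dist(x,D):u_p(x)>0\}\to0$.
\end{lemma}

\begin{proof}
Write $d:=\dist(\cdot,D)$ and $m(t):=|\{u_p>0\}\cap\{d>t\}|$. We claim that, for $t\geq0$ and $\delta>0$,
\begin{equation}\label{step}
m(t)<|B_\delta|\quad\Longrightarrow\quad m(T)<|B_{\delta/2}|,\quad\text{where }T:=t+\delta+\frac{2H\sqrt\delta}{\lambda}.
\end{equation}
Indeed, if $d(x)=t+\delta$, then $B_\delta(x)\subset\{d>t\}$ contains a zero of $u_p$. By \eqref{holder}, $u_p(x)<H\sqrt\delta=\frac\lambda2(T-d(x))$. Hence the two formulas in
$$
v:=\begin{cases}
u_p&\text{in }\{d\leq t+\delta\},\\
\min\left\{u_p,\frac\lambda2(T-d)_+\right\}&\text{in }\{d>t+\delta\}
\end{cases}
$$
agree near $\{d=t+\delta\}$, and $v\in\K_p$. We have
$$
|\{v>0\}\setminus\Omega|\leq\gamma-m(T),\qquad\int|\nabla v|^p\leq\int|\nabla u_p|^p+(\lambda/2)^p\,m(t).
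$$
Lemma \ref{l:price} gives $m(T)\leq2^{-p}m(t)\leq2^{-n}m(t)$, which proves \eqref{step}.

Now fix $\delta>0$. By \eqref{leftover}, $m(0)\leq\mu_p<|B_\delta|$ for large $p$. Applying \eqref{step} successively with $\delta,\delta/2,\delta/4,\dots$ and adding the increments of $t$, we get $m(t_*)=0$ for $t_*:=2\delta+7H\sqrt\delta/\lambda$. The open set $\{u_p>0\}\cap\{d>t_*\}$ is then empty, and $t_*\to0$ as $\delta\to0$.
\end{proof}

\begin{theorem}\label{t:hausdorff}
As $p\to\infty$, $\partial\{u_p>0\}\to\partial\{u_\infty>0\}$ in the Hausdorff distance.
\end{theorem}

\begin{proof}
By Lemma \ref{l:tentacles}, any sequence $z_p\in\partial\{u_p>0\}$ is bounded and its limit points $z$ lie in $\overline D$. Uniform convergence gives $u_\infty(z)=0$, so $z\in\partial\{u_\infty>0\}$ by \eqref{support}. Thus $\partial\{u_p>0\}$ eventually lies in any given neighborhood of $\partial\{u_\infty>0\}$.

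Suppose the reverse approximation fails. By compactness, there are $z\in\partial\{u_\infty>0\}$ and $\varepsilon>0$ such that $B_\varepsilon(z)$ misses $\partial\{u_p>0\}$ along a subsequence. Pick $y\in B_{\varepsilon/2}(z)$ with $u_\infty(y)>0$. For large $p$ we have $u_p(y)>0$, so $u_p>0$ in all of $B_\varepsilon(z)$, and $\Delta_pu_p\leq0$ there. By Lemma \ref{l:stability}, $\Delta_\infty u_\infty\leq0$ in $B_{\varepsilon/2}(y)$. Lemma \ref{l:cone} now gives $u_\infty(z)>0$, a contradiction.
\end{proof}

Theorem 6.3 of \cite{TU17} also asserts the convergence of the interior free boundaries $\partial(\{u_p>\varphi\}\cap\Omega)$. Without further hypotheses on $\varphi$, this is false.

\begin{proposition}\label{p:example}
For $n\geq2$ there are $\Omega$, $\varphi$, $\gamma$ and a ball $B=B_{1/2}(x_*)\subset\Omega$ with the following properties. Every solution $u$ of \eqref{Pinf} has $x_*\in\partial(\{u>\varphi\}\cap\Omega)$, while every solution of \eqref{Pp}, for any $p>n$, satisfies $u_p>\varphi$ in $B$.
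\end{proposition}

\begin{proof}
Write $x=(x_1,x')$, and let $x_*:=2e_1$ and $\Omega:=B_1(x_*)$. Take $\eta\in C_c^\infty(\Omega)$ with $0\leq\eta\leq1$ and $\eta=1$ in $B$, and set
$$
\varphi(x):=\eta(x)\left(x_1+\tfrac16|x'|^2\right),\qquad\gamma:=|D_1\setminus\Omega|.
$$
Here $\gamma>0$, because $B_2(x_*)\subset D_1$. In $\Omega$ we have $|x|-x_1=|x'|^2/(|x|+x_1)\geq|x'|^2/6$, so $\varphi(x)\leq|x|$ everywhere. In $B$,
$$
\nabla\varphi\neq0,\qquad\Delta\varphi=\frac{n-1}{3},\qquad\Delta_\infty\varphi=\frac{|x'|^2}{27}.
$$

Let $u$ solve \eqref{Pinf}. As $\varphi_1\in\K_\infty$, we have $\Lip(u)\leq1$ and so $u\geq\varphi_1$. The volume constraint then forces $\{u>0\}\subset\overline{D_1}$. For $t>0$ and $y\in\supp\varphi$ we have $|y+te_1|>|y|\geq\varphi(y)$, so $-te_1\notin\overline{D_1}$. Hence $u(0)=0$ by continuity, and $u(x_*)\leq2=\varphi(x_*)$. Thus $u(x_*)=\varphi(x_*)$. On the other hand, $\Delta_\infty u\leq0$ in $\Omega$, so $\varphi$ cannot touch $u$ from below at a point of $B$ with $x'\neq0$. Therefore $x_*\in\partial(\{u>\varphi\}\cap\Omega)$.

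Finally, \eqref{expand} gives $\Delta_p\varphi>0$ in $B$. If $u_p(x_0)=\varphi(x_0)$ for some $x_0\in B$, then $\phi:=\varphi-|x-x_0|^4$ satisfies $\Delta_p\phi>0$ near $x_0$, and $u_p-\phi$ has a strict minimum at $x_0$. This contradicts \eqref{comparison}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAC86} N. Aguilera, H.W. Alt, L.A. Caffarelli, \textit{An optimization problem with volume constraint}, SIAM J. Control Optim. 24 (1986), 191--198.

\bibitem{AC81} H.W. Alt, L.A. Caffarelli, \textit{Existence and regularity for a minimum problem with free boundary}, J. Reine Angew. Math. 325 (1981), 105--144.

\bibitem{BDM89} T. Bhattacharya, E. DiBenedetto, J. Manfredi, \textit{Limits as $p\to\infty$ of $\Delta_pu_p=f$ and related extremal problems}, Rend. Sem. Mat. Univ. Politec. Torino, Special Issue (1989), 15--68.

\bibitem{CEG01} M.G. Crandall, L.C. Evans, R.F. Gariepy, \textit{Optimal Lipschitz extensions and the infinity Laplacian}, Calc. Var. Partial Differential Equations 13 (2001), 123--139.

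\bibitem{CF} G. Crasta, I. Fragal\`a, \textit{On the supremal version of the Alt--Caffarelli minimization problem}, arXiv:1811.12810.

\bibitem{SPR} J.V. da Silva, L.M. Del Pezzo, J.D. Rossi, \textit{An optimization problem with volume constraint with applications to optimal mass transport}, arXiv:1805.02633.

\bibitem{BMW06} J. Fern\'andez Bonder, S. Mart\'{\i}nez, N. Wolanski, \textit{An optimization problem with volume constraint for a degenerate quasilinear operator}, J. Differential Equations 227 (2006), 80--101.

\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen, O. Martio, \textit{Nonlinear potential theory of degenerate elliptic equations}, Oxford University Press, 1993.

\bibitem{M34} E.J. McShane, \textit{Extension of range of functions}, Bull. Amer. Math. Soc. 40 (1934), 837--842.

\bibitem{OT06} K. Oliveira, E.V. Teixeira, \textit{An optimization problem with free boundary governed by a degenerate quasilinear operator}, Differential Integral Equations 19 (2006), 1061--1080.

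\bibitem{RT12} J.D. Rossi, E.V. Teixeira, \textit{A limiting free boundary problem ruled by Aronsson's equation}, Trans. Amer. Math. Soc. 364 (2012), 703--719. Numbering as in arXiv:0903.2274.

\bibitem{TU17} R. Teymurazyan, J.M. Urbano, \textit{A free boundary optimization problem for the $\infty$-Laplacian}, J. Differential Equations 263 (2017), 1140--1159. Numbering and statements as in arXiv:1703.01157.

\bibitem{Y16} H. Yu, \textit{An optimization problem in heat conduction with minimal temperature constraint, interior heating and exterior insulation}, Calc. Var. Partial Differential Equations 55 (2016), Art. 130.

\end{thebibliography}

\end{document}
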